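\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}

\title{\scshape Dictatorship by agenda in ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee ranks many alternatives by binding pairwise majority votes. Its chair chooses only which pair comes next, and does not know the voters' preferences. We show that if the voters are strategic, each wanting the ranking to agree with his own on as many pairs as possible, then the chair is essentially a dictator. One agenda leads every sufficiently diverse committee to adopt nearly her favourite ranking, in every equilibrium, even if the voters unanimously oppose her on most pairs. For three voters, `diverse' means just that a positive fraction of triples are Condorcet cycles. If the committee is also diverse on the alternatives that the chair likes least, then she obtains her ranking exactly, apart from a bounded number of places at the bottom.
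\end{abstract}

\section{Introduction}

Hiring committees, party executives and boards often have to produce a ranking. A natural way to do so is to vote on pairs of alternatives, treating each result and its transitive consequences as binding. Someone must decide which pair is voted on next. That looks like a modest power: the person who holds it cannot add an alternative, remove one, reopen a question or overrule a vote.

Curello and Sinander (2023) determined what this power is worth when voting is sincere. A chair who knows the voters' preferences can reach just those rankings in which each alternative has a majority over the next. A chair who does not know them can still secure a ranking that no reachable ranking unambiguously improves upon. Curello and Sinander name the absence of strategic voting as the chief limitation of their analysis.

In this paper the voters are strategic. They understand the chair's agenda and vote with the final ranking in mind, which they judge by the number of pairs on which it agrees with their own. The rules are otherwise unchanged. One might expect foresight to protect the committee, as it does in much of the classical theory of agendas. We find that it hands control to the chair.

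Call a committee \emph{diverse} if a positive fraction of triples of alternatives are Condorcet cycles, and each voter is in a minority of one on a positive fraction of pairs. The fractions may be arbitrarily small, provided that there are enough alternatives. Our first theorem gives a single agenda, designed without knowledge of the voters' preferences, under which every diverse committee agrees with the chair on all but a vanishing fraction of pairs. This holds in every equilibrium, whatever the chair's preference.

Our second theorem makes the control exact. If the committee is also diverse on the chair's $K$ least favourite alternatives, then she gets her favourite first, her second favourite second, and so on down to the last $K$ places. The number $K$ need not grow with the number of alternatives. If $K$ does grow, however slowly, then the hypotheses hold with probability tending to one when the alternatives' vectors of valuations are drawn independently from any density, even one under which voters almost always agree.

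The source of this power is that transitivity links questions together. The chair can leave a few alternatives partly ranked, in such a way that three ways of finishing the job produce a majority cycle. She then announces that each defeat she suffers elsewhere will move her one step round this cycle. However many defeats have occurred, some majority wants to avoid one more. The difficulty is that a majority can prevent any such device from being built, and that the chair does not know which alternatives to build it from. She must overcome both obstacles using binding votes alone.

\subsection{Related literature}

We use the sophisticated voting of Farquharson (1969) and McKelvey and Niemi (1978). Miller (1977), Shepsle and Weingast (1984), Banks (1985) and Barber\`a and Gerber (2017) describe what an informed agenda-setter can obtain when one alternative is to be chosen. Miller shows that arbitrary binary agendas yield the whole top cycle, which by McKelvey (1976) may be very large. Our chair cannot use arbitrary binary agendas over rankings. Each vote must settle a pair of alternatives for good, so that every ranking occurs at exactly one terminal node.

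Bernheim, Rangel and Rayo (2006) and Ali, Bernheim, Bloedel and Console Battilana (2023) obtain dictatorship results with sophisticated voters. Their proposers need no commitment, which ours does. But they know the voters' preferences and may propose entire policies, whereas our chair only orders a fixed list of questions. For unrelated binary issues, Xia, Conitzer and Lang (2011) construct non-separable preferences under which the order of votes matters greatly. With separable preferences it does not matter at all (cf.\ Kramer, 1972). Our voters' payoffs are additive across pairs, so all of the chair's leverage comes from transitivity.

An uninformed chair faces an implementation problem. Srivastava and Trick (1996) and Horan (2012) study implementation by binary agendas in which outcomes may be repeated without limit, a freedom that we lack. Our voters' preferences are those used in the study of strategy-proof rank aggregation, from Bossert and Storcken (1992) to Lederer (2026).

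Several ingredients of the proof have antecedents. Using the end of a game to discipline earlier play is the idea of Beno\^it and Krishna (1985); see also Dahm and Glazer (2015) on agenda-setters' rewards and punishments. Iglesias, Ince and Loh (2014) do arithmetic modulo three on a majority cycle. Lemma~\ref{lem:round} adapts Miller's construction. The proof of Lemma~\ref{lem:tour} uses a block version of a transposition argument found in Kraiczy, Cseh and Manlove (2021). The chair narrows down the voters' preferences as in games of search against a liar (see Pelc, 2002), and audits them by challenges in the manner of Moore and Repullo (1988).

\subsection{Roadmap}

The model is set out in \S\ref{sec:env} and discussed in \S\ref{sec:disc}. The theorems are in \S\ref{sec:results}. In \S\ref{sec:how} we develop the chair's tools and reduce the two main theorems to one proposition, which is proved in the appendices. An extension and some open questions are in \S\ref{sec:concl}.

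\section{Environment}\label{sec:env}

There is a set $\X$ of $n$ alternatives, an odd number $I\ge3$ of voters, and a chair who does not vote. A \emph{ranking} is a strict linear order on $\X$, and a \emph{proto-ranking} is a strict partial order.

\subsection{Interaction}

The rules are those of Curello and Sinander (2023). The proto-ranking is initially empty. In each period the chair offers a pair that it leaves unranked, and the committee votes. The majority winner is placed above the loser, and the proto-ranking is replaced by its transitive closure. This continues until a ranking results.

A \emph{history} lists the pairs offered so far and their winners. A \emph{strategy} of the chair (an agenda) picks an unranked pair after each non-terminal history. It makes no use of individual votes or of tallies, so ballots may be secret.

\subsection{Preferences}

The chair has a ranking $\succ$, and voter $i$ has a ranking $\succ_i$. We call $(\succ_1,\dots,\succ_I)$ the \emph{profile}. The \emph{majority will} $W$ is defined by $x\mathrel Wy$ iff most voters prefer $x$ to $y$.

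The Kemeny distance $d(R,R')$ is the number of pairs on which the rankings $R$ and $R'$ disagree. Voter $i$'s payoff from $R$ is $u_i(R)=-d(R,\succ_i)$, and we write $u=(u_1,\dots,u_I)$. Let $w(x,y)\in\{-1,1\}^I$ have $i$th entry $1$ iff $x\succ_iy$. Ranking $x$ above $y$ rather than below it thus adds $w(x,y)$ to the payoff vector.

Write $\med$ for the median entry of a vector, and call a vector \emph{winning} if its median is positive. Say that $R$ \emph{beats} $R'$ if $u(R)-u(R')$ is winning, and that it does so \emph{with margin} $m$ if $\med(u(R)-u(R'))\ge m$. We shall often use the fact that moving either ranking a distance $\rho$ changes this median by at most $\rho$.

\subsection{Strategic voting}

The chair commits to a strategy. The voters know the strategy and the profile, and treat each vote as a choice between the rankings to which its two results lead.

\begin{definition}
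An \emph{equilibrium} of a strategy under a profile assigns a ranking, the \emph{outcome}, to each history that the strategy can generate. At a terminal history, the outcome is the ranking reached. At any other history, it is the outcome at one of the two successors, and is not beaten by the outcome at the other. The \emph{equilibrium outcome} is the outcome at the initial history.
\end{definition}

Equilibria exist, by backward induction. The definition is sophisticated voting with no restriction on how indifferent voters behave. Our theorems hold for all equilibria, so they do not depend on tie-breaking.

\subsection{Diverse committees}

\begin{definition}
Let $\delta>0$. A profile is \emph{$\delta$-cyclic} if at least $\delta n^3$ three-element subsets of $\X$ are cycles of $W$. It is \emph{$\delta$-diverse} if, in addition, each voter disagrees with all the other voters on at least $\delta n^2$ pairs.
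\end{definition}

We apply the same terms to a subset of $\X$, with its size in place of $n$. When $I=3$, every $\delta$-cyclic profile is $\delta$-diverse, because each voter is outvoted on some pair of each cycle and a pair lies in fewer than $n$ triples.

\begin{example}
There are three voters and $T$ equally large tiers of alternatives. All voters rank the tiers in the same order. Each tier is split into equal thirds $A,B,C$, which the voters rank $ABC$, $BCA$ and $CAB$. This profile is $\delta$-diverse for $\delta=1/(27T^2)$.

The chair ranks the tiers in the opposite order. If voting is sincere, then she loses every vote between tiers. Whatever she knows or does, the outcome disagrees with her on more than a fraction $1-1/T$ of pairs.
\end{example}

\section{Discussion}\label{sec:disc}

\subsection{Kemeny preferences}

Our voters prefer rankings that are `more aligned' with their own in the sense of Curello and Sinander. In a hiring problem in which two random candidates turn out to be available, voter $i$ maximises the probability that the one he prefers is hired.

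Some restriction beyond alignment is needed for results like ours. If a majority cared about having $x$ above $y$ more than about everything else combined, then every ranking with $x$ above $y$ would beat every other, and no strategy could stop them.

\subsection{Information and commitment}

We keep the chair ignorant, as Curello and Sinander do, and we keep the classical assumption that the voters know one another's preferences. The chair's commitment matters, because she relies on threats that she would rather not carry out. She has no transfers, messages or straw polls.

\subsection{The need for cycles}

\begin{observation}\label{obs}
If $I=3$ and $W$ has no cycle, then $W$ is an equilibrium outcome of every strategy.
\end{observation}

\begin{proof}
Any two voters $i,j$ form a majority, so $d(W,\succ_i)+d(W,\succ_j)=d(\succ_i,\succ_j)$. By the triangle inequality, no ranking is strictly better than $W$ for both. Thus nothing beats $W$, and we may assign it to every history whose votes all agree with it.
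\end{proof}

\section{The chair as dictator}\label{sec:results}

\subsection{One agenda for all diverse committees}

\begin{theorem}\label{thm:approx}
Fix $I$ and $\delta,\eps>0$. For all large enough $n$ and every ranking $\succ$, the chair has a strategy such that under every $\delta$-diverse profile, every equilibrium outcome $R$ satisfies $d(R,\succ)\le\eps n^2$.
\end{theorem}

The strategy is chosen before the profile. Knowing the profile could therefore gain the chair at most $\eps n^2$ pairs, so an approximate form of regret-freeness survives strategic voting. What changes is the benchmark, which is now her ideal ranking.

\begin{example}[continued]
With strategic voters and large $n$, the committee turns the tiers almost completely upside down. When $T$ is large, it adopts a ranking close to the one that each of its members likes least.
\end{example}

\subsection{Exact control}

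A small Kemeny distance is compatible with errors at the top of the ranking, where they may matter most. These can be eliminated.

\begin{theorem}\label{thm:exact}
Fix $I$ and $\delta>0$. There is a $K_0$ such that whenever $K_0\le K\le n/K_0$, for every ranking $\succ$, the chair has a strategy with the following property. Under every profile that is $\delta$-diverse both on $\X$ and on the set of the $K$ $\succ$-worst alternatives, every equilibrium outcome coincides with $\succ$ in its first $n-K$ places.
\end{theorem}

The hypotheses are generic in the following sense.

\begin{corollary}\label{cor:iid}
Fix $I$, and let $K_n\to\infty$ with $K_n/n\to0$. For each $n$, let the chair have a given ranking $\succ$. There is a sequence of strategies with the following property. For any density on $\mathbf R^I$, if the alternatives' vectors of valuations are drawn independently from it and each voter ranks by valuation, then with probability tending to one, every equilibrium outcome coincides with $\succ$ in its first $n-K_n$ places.
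\end{corollary}

Alternatively, the chair can dispense with the second diversity hypothesis by choosing at random which alternatives to give up.

\begin{corollary}\label{cor:random}
Fix $I$ and $\delta,\eps>0$. There is a $K$ such that for every $n$ and $\succ$, the chair has a lottery over strategies (resolved publicly before voting begins) with the following property. Under every $\delta$-diverse profile, with probability at least $1-\eps$, every equilibrium outcome coincides with $\succ$ once at most $K$ alternatives are deleted.
\end{corollary}

\subsection{An informed chair}

Lone dissent serves only to let the chair discover preferences. If she knows them, then cycles suffice for any number of voters.

\begin{theorem}\label{thm:informed}
Fix $I$ and $\delta>0$. There is a $K$ such that for every $n$, every $\delta$-cyclic profile and every $\succ$, the chair has a strategy whose every equilibrium outcome coincides with $\succ$ once at most $K$ alternatives are deleted.
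\end{theorem}

By Observation~\ref{obs}, the requirement of cycles cannot simply be dropped. Theorem~\ref{thm:informed} and the corollaries are proved in appendix~\ref{app:rest}.

\section{How the chair takes control}\label{sec:how}

\subsection{Counting defeats}

Suppose that the chair is ranking a set $A$ by votes within $A$. She keeps a \emph{draft}: a ranking of $A$ consistent with what has been decided so far. A vote that agrees with the draft leaves it unchanged. Any other vote is a \emph{defeat}, after which she revises the draft. Write $u^A$ for the part of the payoff vector that comes from pairs within $A$.

\begin{lemma}\label{lem:count}
Suppose that each revision moves the draft a distance at most $\Delta$. Let $E_0,E_1,\dots\subseteq\mathbf R^I$ satisfy $\med(e-e')>\Delta$ for all $\nu\geq0$, $e\in E_\nu$ and $e'\in E_{\nu+1}$. Suppose that whenever $A$ ends up ranked as $Q$ after $\nu$ defeats, the outcome has payoff vector in $u^A(Q)+E_\nu$. Then no defeat occurs in equilibrium.
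\end{lemma}

\begin{proof}
We show by backward induction that from any history, no further defeat occurs. Let the draft be $Q$ after $\nu$ defeats. The next vote is between payoffs $u^A(Q)+e$ and $u^A(Q')+e'$, where $Q'$ is the revised draft, $e\in E_\nu$ and $e'\in E_{\nu+1}$. Their difference is winning.
\end{proof}

One way to proceed is always to offer an unranked pair that is adjacent in the draft, and to swap this pair after a defeat. We call this the \emph{adjacent procedure}. It has $\Delta=1$, and it stops only when $A$ is totally ranked.

\subsection{Switches}

To apply Lemma~\ref{lem:count}, the chair needs some way of affecting payoffs at the end. A \emph{switch} is a set of ten alternatives $a,b_1,\dots,b_8,c$ such that every other alternative is already ranked above all ten or below all ten. Within it, the following and their transitive consequences have been decided, and nothing else:
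\[
b_1\text{ above }b_2\text{ above }\cdots\text{ above }b_8,\qquad a\text{ above }b_5,\qquad b_4\text{ above }c.
\]
We require that $p=w(a,b_t)$ and $q=w(b_t,c)$ not depend on $t$, and we put $r=w(c,a)$.

A completion with $a$ above $c$ is described by $(\alpha,\beta)\in\{0,\dots,4\}^2$, where $\alpha$ counts the $b_t$ above $a$ and $\beta$ counts those below $c$. There is one other completion, denoted $*$, in which $b_4,c,a,b_5$ are consecutive. Relative to $(0,0)$, the payoff vector is $-\alpha p-\beta q$ at $(\alpha,\beta)$, and $r-4p-4q$ at $*$. The chair can play a switch in two ways.
\begin{description}
\item[On.] Offer $a,c$. If $a$ wins, settle $\alpha$ and then $\beta$, by any votes.
\item[Off.] Offer $a,b_2$. If $a$ wins, settle $\alpha$ and then $\beta$. Otherwise proceed as in `on'.
\end{description}

\begin{lemma}\label{lem:switch}
Each way of playing a switch has a unique equilibrium outcome. If $p$, $q$ and $r$ are all winning, then `on' yields $*$ and `off' yields $(0,0)$. Otherwise the two outcomes are equal.
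\end{lemma}

\begin{proof}
In the votes that settle $\beta$, the two continuations differ by a non-zero multiple of $q$. So $\beta$ ends up minimal if $q$ is winning, and maximal otherwise. The same then holds for $\alpha$ and $p$, within the range left open for $\alpha$. Note also that in a combination of $p,q,r$, a term whose coefficient outweighs the others combined determines the sign of every entry.

\emph{Case 1: $p$ and $q$ are winning.} In `on', $*$ meets $(0,0)$, and the difference is $r-4(p+q)$. This has the same signs as $r$, because $p_i=q_i$ forces $r_i=-p_i$ by transitivity of $\succ_i$. So the outcome is $*$ if $r$ is winning, and $(0,0)$ if not. In `off', if $b_2$ wins then $*$ meets $(2,0)$ and loses, the difference being $r-2p-4q$. The first vote is therefore between $(0,0)$ and $(2,0)$, and $(0,0)$ wins.

\emph{Case 2: $p$ is winning and $q$ is not.} Now $*$ loses both to $(0,4)$ and to $(2,4)$, the differences being $r-4p$ and $r-2p$. Both outcomes are $(0,4)$.

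\emph{Case 3: $p$ is not winning.} Both `on' and the branch of `off' in which $b_2$ wins lead to the winner between $*$ and $(4,\beta)$. The other branch of `off' leads to $(1,\beta)$, which loses since $-3p$ and $r-3p$ are both winning.
\end{proof}

The last sentence of the lemma is what makes switches useful to an uninformed chair: one built on a mistaken guess about cycles does no harm. In appendix~\ref{app:lever} we stack switches to form a \emph{lever}, which supplies the sets $E_\nu$ of Lemma~\ref{lem:count}.

\subsection{Tours and rounds}

The committee can refuse to build the lever, and the chair then has no control over the outcome. She deals with this by making several attempts at each step of the construction, and attaching a different promised ranking to each.

\begin{definition}
An \emph{$\eta$-tour} is a periodic sequence $Z_0,Z_1,\dots$ of rankings such that each $Z_s$ beats $Z_{s+1}$ with margin $\eta n^2$, and every ranking is beaten by some $Z_s$ with margin $\eta n^2$.
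\end{definition}

\begin{lemma}\label{lem:tour}
Fix $I$ and $\delta>0$. There are $\eta>0$ and $J$ such that for all large $n$, under any $\delta$-cyclic profile, every ranking begins an $\eta$-tour of period at most $J$.
\end{lemma}

This is a version of McKelvey's chaos theorem for rankings, with a number of steps that does not depend on $n$. It is proved in appendix~\ref{app:tour}.

A \emph{round} is a stretch of at most $J$ votes in which exactly one sequence of $J$ results is designated \emph{fatal}.

\begin{lemma}\label{lem:round}
Let $(Z_s)$ be an $\eta$-tour of period at most $J$, and let $2\rho<\eta n^2$. Fix an equilibrium, a round and an $s\ge0$. Suppose for each $t\in\{0,\dots,J-1\}$ that if the results follow the fatal sequence for $t$ votes and then depart from it, the outcome is within distance $\rho$ of $Z_{s+t}$. Then the outcome at the start of the round is within $\rho$ of $Z_s$.
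\end{lemma}

\begin{proof}
Let $R_t$ be the outcome after the departure just described, $O_t$ the outcome after the first $t$ fatal results, and $R=O_J$. Then $O_t$ is chosen from $R_t$ and $O_{t+1}$. Since $R_t$ beats $R_{t+1}$, downward induction gives $O_t\in\{R_t,R\}$ for all $t<J$. The rankings $Z_s,\dots,Z_{s+J-1}$ cover a full period, so some $R_t$ beats $R$, and for this $t$ we have $O_t=R_t$. It follows that $O_{t-1}=R_{t-1}$, and so on down to $O_0=R_0$.
\end{proof}

\subsection{Proof of the main theorems}

Rounds also let the chair learn. She lists all coarse descriptions of the profile, and has the committee strike out part of the list in each round. Striking out the true description is the fatal sequence. Eventually a shortlist of bounded length remains, and she builds one lever that serves every description on it. Lastly she audits the shortlist, so as to deliver what she promised under the true description. Appendix~\ref{app:main} carries this out, with the following result.

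\begin{proposition}\label{prop:main}
Fix $I$ and $\delta>0$, take $\eta$ from Lemma~\ref{lem:tour}, and let $0<\eps\le\min\{\delta/4,\eta/100\}$. The following holds for all large $n$. Let $\succ$ be a ranking, and let $P$ be a proto-ranking in which at most $\eps n$ alternatives are ranked below something. There are strategies $\sigma_0,\sigma_1,\dots$ starting from $P$ such that every $\delta$-diverse profile has an $(\eta/2)$-tour $(Z_s)$ with $Z_0={\succ}$ for which, for each $s$, every equilibrium outcome of $\sigma_s$ is within $4\eps n^2$ of $Z_s$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Use $\sigma_0$, with $P$ empty and $\eps$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $\eps$ as in Proposition~\ref{prop:main}. Take $K_0\ge2/\eps$ so large that the proposition applies to $K_0$ or more alternatives and that $\eta K_0^2/4>1$. Let $B$ consist of the $K$ $\succ$-worst alternatives, let $A=\X\setminus B$, and let $z$ be the $\succ$-worst member of $A$.

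The chair first offers $z$ against each other member of $A$, and then against each member of $B$. As soon as one of these votes disagrees with $\succ$, she switches to the strategy $\sigma_1$ for the current proto-ranking. She can do so because at most $K+1\le\eps n$ alternatives are then ranked below something.

If all of these votes agree with $\succ$, then $A$ is ranked above $B$, and nothing is decided within $B$. She now ranks $A$ by the adjacent procedure, with $\succ$ as her initial draft. If she suffers $\nu$ defeats in doing so, then she ranks $B$ by the strategy $\sigma_\nu$ that Proposition~\ref{prop:main} supplies for the set $B$.

On $B$, every equilibrium outcome of $\sigma_\nu$ beats every equilibrium outcome of $\sigma_{\nu+1}$ with margin $(\eta/2-8\eps)K^2>1$. So by Lemma~\ref{lem:count}, once $A$ is ranked above $B$, the outcome $R$ coincides with $\succ$ in its first $n-K$ places. In particular, $d(R,\succ)\le K^2\le\eps n^2$.

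If instead a vote involving $z$ disagrees with $\succ$ in the first phase, then the outcome is within $4\eps n^2$ of a ranking that $\succ$ beats with margin $\eta n^2/2$. As $5\eps<\eta/2$, that outcome is beaten by $R$. Backward induction through the first phase shows that the equilibrium outcome is $R$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Party lists}

The chair's power does not come from the voters' weighting all pairs equally. Suppose that the alternatives are candidates on a party list, that voter $i$ values the election of $x$ at $v_i(x)\in[0,1]$, and that the number of seats is uniform on $\{0,\dots,n-1\}$. His expected payoff is then proportional to
\[
u_i(R)=\sum_{x\in\X}v_i(x)\,\bigl|\{y:x\mathrel Ry\}\bigr| .
\]
Call a cycle \emph{$\delta$-strong} if on each of its pairs, a majority values the winner at least $\delta$ above the loser.

\begin{proposition}\label{prop:list}
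Theorem~\ref{thm:informed} holds for these payoffs, with `$\delta$-cyclic' taken to mean that at least $\delta n^3$ triples are $\delta$-strong cycles.
\end{proposition}

The proof is in appendix~\ref{app:rest}.

\subsection{Limitations}

Our results are asymptotic in the number of alternatives, for a fixed number of voters, and the constants that the proofs deliver are enormous. They show that majority rule, binding votes and foresight together place essentially no limit on the chair. They do not give a practical agenda for a small problem.

We do not know whether lone dissent can be dropped from Theorem~\ref{thm:approx} when $I\ge5$, or whether that theorem extends to party-list payoffs. Also open is the case in which voters are uncertain about one another, as in Ordeshook and Palfrey (1988) and Kleiner and Moldovanu (2017).

\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:tour}}\label{app:tour}

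Fix an integer $M$. A ranking of $n'\le n$ alternatives induces a \emph{grading}, which gives the alternative in position $t$ the grade $\lceil tM/n'\rceil$. At most $n^2/(2M)$ pairs share a grade. Given several gradings of the same set, a \emph{cell} is a maximal subset on which they are all constant. A pair or triple is \emph{clear} if its members have distinct grades in each grading. Each of the underlying rankings orders the cells of a clear pair one entirely above the other.

\begin{lemma}\label{lem:cell}
Consider $m$ gradings and a family of at least $\lambda n^t$ subsets of size $t\in\{2,3\}$. If $M\ge2m/\lambda$, then the family has a clear member whose elements all lie in cells of size at least $\lambda n/(2M^m)$.
\end{lemma}

\begin{proof}
At most $mn^t/(2M)\le\lambda n^t/4$ members are not clear. Smaller cells contain fewer than $\lambda n/2$ alternatives in all, so they meet fewer than $\lambda n^t/2$ members.
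\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tour}]
\emph{Step 1: there is a $\kappa>0$, depending only on $I$ and $\delta$, such that every ranking $R$ is beaten by some $R^+$, and beats some $R^-$, with margin $\kappa n^2$.}

Each cycle contains a pair on which $R$ disagrees with $W$, so there are at least $\delta n^2$ such pairs. Apply Lemma~\ref{lem:cell} to them, with the gradings induced by $R$ and by the voters and with $M=\lceil2(I+1)/\delta\rceil$. This gives sets $A$ and $C$, which we trim to a common size $h\ge\delta n/(2M^{I+1})$, such that $R$ ranks all of $C$ above all of $A$, while some majority prefers all of $A$ to all of $C$.

Form $R^+$ by exchanging the positions of the $t$th-highest members of $A$ and of $C$, for each $t$. A voter in that majority gains all $h^2$ pairs in $A\times C$. Pairs within $A$ and within $C$ keep their order. Finally, consider exchanged alternatives $a\in A$ and $c\in C$, and any $z\notin A\cup C$. The pairs $\{a,z\}$ and $\{z,c\}$ change only if the order $c,z,a$ becomes $a,z,c$. Since the voter prefers $a$ to $c$, he agrees with at least one of the two new comparisons, and so loses nothing on balance. His total gain is at least $h^2$.

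To obtain $R^-$, reverse $R$, apply this construction, and reverse again.

\emph{Step 2: there is an $\eta>0$ such that any ranking $R$ is joined to any ranking $R'$ by a sequence of bounded length in which each term beats the next with margin $\eta n^2$.}

By averaging, for large $n$ the profile is $(\delta/2)$-cyclic on some set $B$ of size $\lfloor\kappa n/2\rfloor$. Applying step 1 repeatedly on $B$ gives rankings $G_0,G_1,\dots$ of $B$, each beating the next with margin $2\eta n^2$, where $\eta\in(0,\kappa/2]$ depends only on $I$ and $\delta$.

Join the restrictions of $R^-$ and of $(R')^+$ to $\X\setminus B$ by rankings $Q_0,\dots,Q_T$, with $T\le\lceil1/\eta\rceil$ and $d(Q_t,Q_{t+1})\le\eta n^2$. Let $R_t$ be $Q_t$ followed by $G_t$. Then $R_t$ beats $R_{t+1}$ with margin $\eta n^2$. Moreover, $R_0$ is within $\kappa n^2/2$ of $R^-$, and $R_T$ is within $\kappa n^2/2$ of $(R')^+$. So $R,R_0,\dots,R_T,R'$ is as required.

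\emph{Step 3.} Classify rankings by the vector $(\lfloor2u_i(R)/(\kappa n^2)\rfloor)_i$. There are boundedly many classes. Choose a member $R$ of each; then $R^+$ beats that whole class with margin $\kappa n^2/2$. By step 2, a closed walk of bounded length passes through the given initial ranking and all of these $R^+$. Repeating it gives the tour.
\end{proof}

\section{The lever}\label{app:lever}

Call a triple $(A,B,C)$ of disjoint sets \emph{homogeneous} if $w$ is constant on each of $A\times B$, $B\times C$ and $C\times A$. Call it \emph{active} if all three values are winning. A switch of \emph{type} $(A,B,C)$ has $a\in A$, all $b_t\in B$ and $c\in C$.

A \emph{lever} for homogeneous triples $(A_j,B_j,C_j)$, $j=1,\dots,k$, is a stack of disjoint switches, with a single alternative (a \emph{separator}) above the first, between each two, and below the last. For each $j$ and each of the three cyclic rotations of $(A_j,B_j,C_j)$, numbered $t=0,1,2$, it contains $2\cdot4^j$ switches of that type. To play the lever \emph{in position $\nu$}, the chair plays the switches one after another, with exactly $4^j\cdot((t+\nu)\bmod3)$ of those for $j$ and $t$ on.

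\begin{lemma}\label{lem:lever}
Each position has a unique equilibrium outcome. If at least one triple is active, then for every $\nu$, the outcome in position $\nu$ beats that in position $\nu+1$ with margin $2$.
\end{lemma}

\begin{proof}
Payoffs are additive across switches, so by backward induction each has the outcome described in Lemma~\ref{lem:switch}. Inactive triples contribute nothing to the difference between positions.

For an active triple $j$, let $r_t$ be the vector $w(c,a)$ in rotation $t$, and let $\Sigma=r_0+r_1+r_2$. The entries of $\Sigma$ are $\pm1$, as preferences are transitive. Turning on a switch of rotation $t$ adds $r_t-4(\Sigma-r_t)=5r_t-4\Sigma$. Compared with position $\nu+1$, position $\nu$ has $2\cdot4^j$ more switches on in one rotation $t$, and $4^j$ fewer in each of the other two. The triple's contribution is thus $5\cdot4^j(3r_t-\Sigma)$. Its entries have the signs of $r_t$, and absolute values between $10\cdot4^j$ and $20\cdot4^j$.

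Take the largest active $j$. The other triples contribute less than $20\cdot4^j/3$ in absolute value to each entry. Since $r_t$ is winning, the total has median at least $2$.
\end{proof}

Suppose that a set $L$ forms a lever with an active triple, and that every other alternative is ranked above all of $L$ or below all of $L$. Then the chair can \emph{impose} any ranking of $\X\setminus L$ that is consistent with the votes so far. She takes it as her draft, follows the adjacent procedure, and plays the lever in position $\nu$ if she has suffered $\nu$ defeats in that procedure. By Lemmata~\ref{lem:count} and~\ref{lem:lever}, the draft is adopted, and $L$ is ranked as in position $0$.

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}

Take $J$ from Lemma~\ref{lem:tour}, and fix an integer $M\ge\max\{1/\eps,\,2^{J+2}I/\delta\}$. Throughout, `bounded' and $O(\cdot)$ refer to constants that depend only on $I$, $\delta$ and $\eps$. Let $F$ be the set of alternatives ranked below something in $P$. Choose a set $Y\subseteq\X\setminus F$ of size $\lfloor\eps n\rfloor$, and let $\X_0=\X\setminus(F\cup Y)$.

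The \emph{description} of a profile is the multiset of the $I$ gradings that it induces on $\X_0$. There are at most $M^{In}$ descriptions. For each description $H$ of a $\delta$-diverse profile, fix one such profile as its \emph{representative}, and fix an $\eta$-tour $(Z^H_s)$ for the representative, with $Z_0^H={\succ}$ and period at most $J$.

If two profiles have the same description, then after renumbering the voters, corresponding preferences are within distance $2\eps n^2+n^2/(2M)\le3\eps n^2$. Payoff differences between rankings therefore agree to within $6\eps n^2$. Hence $(Z^H_s)$ is an $(\eta/2)$-tour for \emph{every} profile with description $H$.

We now construct $\sigma_s$, in four stages followed by an imposition.

\subsection{Stage 1: the shortlist}

The chair starts with the list of all descriptions of $\delta$-diverse profiles. She begins to rank $Y$, inserting its members one at a time by bisection. Inserting the $t$th member takes at least $\lfloor\log_2t\rfloor$ votes whatever their results, so this procedure lasts at least of the order of $n\log n$ votes. Code each result as a binary digit.

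While the list has more than $2^J$ entries, she holds a round as follows. She splits the list into $2^J$ parts of nearly equal size, labelled by the binary strings of length $J$. She holds the next $J$ votes, and deletes the part whose label they spell. For each description on the list, the fatal sequence of this round is the one that deletes it.

Each round deletes a fraction at least $2^{-J-1}$ of the list. So $O(n)$ votes suffice, and these are available for large $n$. There remains a \emph{shortlist} $H_1,\dots,H_k$ with $k\le2^J$.

\subsection{Stage 2: construction}

Consider the cells of $\X_0$ for the $kI$ gradings on the shortlist. Within $\X_0$, each representative has at least $\delta n^3/2$ cycles, and at least $\delta n^2/2$ pairs of lone dissent for each voter. So Lemma~\ref{lem:cell} provides the following, for each $j\le k$, from clear triples and pairs:
\begin{itemize}[label=--]
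\item a triple of cells that is active under $H_j$;
\item for each voter $i$, an ordered pair of cells such that under $H_j$, voter $i$ alone prefers the first to the second.
\end{itemize}
All of these cells have size at least a constant times $n$. Under every profile whose description is on the shortlist, the triples are homogeneous and $w$ is constant across each pair of cells.

Any two distinct gradings $g,g'$ of $\X_0$ have \emph{witnesses}: alternatives $x,y$ with $g(x)<g(y)$ and $g'(x)>g'(y)$. Indeed, for some $t$ the equally large sets $\{g\le t\}$ and $\{g'\le t\}$ differ; take $x$ in the first only and $y$ in the second only.

Let $S\subseteq\X_0$ consist of witnesses for every two distinct gradings on the shortlist, together with $3k^2$ further disjoint pairs, called \emph{signal pairs}. For each of the $kI$ ordered pairs of cells, set aside a \emph{block} of $N+1$ alternatives from each of its two cells, where $N=\lceil n^{2/3}\rceil$. Choose the blocks disjoint from each other and from $S$. Call any other member of $\X_0$ \emph{fresh} until it has taken part in a vote.

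Each round of this stage makes up to $J$ attempts, and ends at the first success. Its fatal sequence is that all $J$ fail, in which case the chair finishes the ranking arbitrarily. To \emph{hang} an alternative below $x$, she offers $x$ against fresh alternatives (from a specified cell, if need be) until $x$ wins. Those that win against $x$ are \emph{rejects}. She proceeds as follows.

\begin{enumerate}[label=(\roman*)]
\item By repeated hanging, she builds a chain, the \emph{spine}. It consists of $J$ \emph{upper guards}, then the separators and the alternatives $b_1,\dots,b_8$ of all the switches of a lever for the $k$ triples, in their proper order, and then $J$ \emph{lower guards}.

\item Each switch still needs an $a$ between the preceding separator and $b_5$, and a $c$ between $b_4$ and the next separator. To supply one, she hangs $J$ \emph{candidates} from the appropriate cell below the upper of the two spine members. In one further round she offers the candidates in turn against the lower, until one wins. The other candidates are \emph{spares}. Let $L$ consist of the separators and the completed switches.

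\item She hangs an alternative, a \emph{tail}, below each member of $S$.

\item She divides the remaining fresh alternatives into boundedly many \emph{groups}, according to their cells for the gradings of $\X$ induced by the at most $kJ$ rankings on the shortlisted tours. She totally ranks each group, each block, $Y$ and $F$, by any votes within these sets. These votes are not part of a round.

\item She \emph{lifts} the rejects from (i) and (ii), the tails, and the lowest member of each group, of each block and of $Y$. Lifting $x$ is a round in which $x$ is offered against the upper guards, from the highest down, until it wins. She then \emph{sinks} the spares and, last of all, the highest member of $F$ (if any). Sinking $x$ is a round in which $x$ is offered against the lower guards, from the lowest up, until it loses. A lift is skipped if $x$ is already above an upper guard, and a sink if $x$ is already below a lower guard.
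\end{enumerate}

Steps (i)--(iii) use boundedly many alternatives, so fresh ones do not run out. All pairs offered are unranked. This is immediate in (i)--(iv). When a lift begins, $x$ is below no guard, since neither $x$ nor anything above it has lost a vote to a spine member or to anything below one. When a sink begins, $x$ is above nothing outside $F$, and so above no guard.

Suppose that no round is fatal. Then every alternative outside $L$ is ranked above all of $L$ or below all of $L$. A chain of comparisons between two members of $L$ therefore stays within $L$, so the only relations there are the intended ones. Thus $L$ is a lever, and later votes outside $L$ leave it intact.

Let $D$ consist of the spine, the candidates, $F$, and the alternatives listed for lifting. No member of $D$ has won a vote against a non-member, nor is above one in $P$. Outside $D$ there remain:
\begin{itemize}[label=--]
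\item the blocks, each now a chain of $N$ alternatives;
\item the set $S$;
\item a set $A$, made up of what is left of the groups and of $Y$, together with the rejects from (iii).
\end{itemize}
The only relations outside $D$ are those within each chain, and that each reject from (iii) is above one member of $S$. For large $n$, at most $3\eps n$ alternatives lie outside $A\setminus Y$.

\subsection{Stage 3: ranking the bulk}

Give each description an \emph{index}. It starts at $s$, and rises by $t$ in any round whose results follow that description's fatal sequence for exactly $t$ votes before departing from it. Let $s_j$ be the final index of $H_j$, and call $Z^{H_j}_{s_j}$ its \emph{target}.

The chair keeps a separate draft of $A$ for each $j$. To form it, she restricts the target to $A$, and then rearranges each group, and $Y$, among its own positions so as to agree with its chain. All members of a group have the same grade under the target. So two members of $A\setminus Y$ with different grades keep their order, and hence
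\begin{equation}\label{eq:close}
\begin{gathered}
\text{any ranking that extends the $j$th initial draft}\\
\text{is within }3\eps n^2+n^2/(2M)\le4\eps n^2\text{ of the $j$th target.}
\end{gathered}
\end{equation}

She now ranks $A$. Let $A'$ be the set of members of $A$ that are still unranked against some member of $A$. If $A'$ is non-empty, then it has at least two maximal elements, since a unique one would be ranked against all of $A$. She offers two such elements $x,y$.

Suppose that $y$ wins although $x$ is above $y$ in the $j$th draft. She records a defeat for $j$, and moves $y$ to just above $x$ in that draft. Anything previously ranked above $y$ lies outside $A'$, so is ranked against $x$, and must be above $x$ because $x,y$ were unranked. The revised draft is therefore consistent with the votes, and it has moved less than $n$. Let $\nu_j$ be the total number of defeats for $j$.

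\subsection{Stage 4: the audit}

Fix a profile whose description is on the shortlist, and call that description \emph{true}. The lever then has an active triple, so the chair can impose rankings. She must make payoffs depend on $\nu_j$ for the true $j$, without knowing which $j$ this is.

\paragraph{The account.}
She keeps an \emph{account} $e\in\mathbf Z^{kI}$, initially zero. At the end of this stage she imposes the following ranking.
\begin{itemize}[label=--]
\item First comes $A$, in the order $Q$ reached in stage 3.
\item Next come the $kI$ pairs of blocks, one pair after another. The $t$th pair is interleaved so that its first block wins $\lfloor N^2/2\rfloor+e_t$ of the $N^2$ comparisons between the two. This is possible because $e$ will be $O(n)$.
\item Next comes $S$. At most one witness pair will have been voted on. That pair, if there is one, comes first, followed by the other witnesses in a fixed order and then by the signal pairs. Each pair that was voted on is ordered accordingly.
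\item Last comes $D$, in an order fixed (outside $L$) at the end of stage 2.
\end{itemize}
If $H_j$ is true, then with the voters numbered as in $H_j$, the payoff vector is
\begin{equation}\label{eq:pay}
u^A(Q)+\Phi_je+u^S+\text{constant}.
\end{equation}
Here $\Phi_j$ is the $I\times kI$ matrix whose columns are the values of $w$ on the pairs of blocks, which $H_j$ determines. The term $u^S$ is bounded, and the constant does not depend on stages 3 and 4.

The matrix $\Phi_j$ has rank $I$, because among its columns are the vectors with one entry $1$ and the others $-1$, and these are independent for $I\ge3$. Number the voters in each description so that matrices with the same rows up to order are equal.

The chair puts binary choices to the committee by offering unused signal pairs, and letting her subsequent play depend on the winners.

\paragraph{Finding the true matrix.}
We claim that for any two different matrices $\Phi,\Phi'$ on the shortlist, some vector $f$ has $\med(\Phi f)>0>\med(\Phi'f)$.

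The rows of $\Phi$ are distinct, so one of them, $\phi$, is not a row of $\Phi'$. By the rank condition, there is an $f_0$ with $\phi f_0=0$ at which half of the other rows of $\Phi$ are positive and half negative. Perturbing $f_0$ within this hyperplane, we may assume that no row of $\Phi'$ other than $-\phi$ vanishes there. Let $f_\pm=f_0\pm\tau\phi^\top$ for small $\tau>0$. Then $\med(\Phi f_-)<0<\med(\Phi f_+)$. The vectors $\Phi'f_\pm$ have no zero entry, and $\Phi'f_+$ has no more positive entries than $\Phi'f_-$. So either $f_+$ or $-f_-$ proves the claim.

By perturbing and scaling, we may take $f$ to be an integer vector such that no $\Phi_jf$ has a zero entry. It can be taken bounded, since there are boundedly many possible matrices.

For each two different matrices in turn, the chair holds a \emph{contest}: a signal vote on whether to add $\Lambda nf$ to the account. She declares $\Phi$ its winner if the addition is approved, and $\Phi'$ otherwise. The additions to be made after the contests are $O(n)$ and do not involve $\Lambda$. We choose the integer constant $\Lambda$ so large that they and $u^S$ together cannot alter a payoff difference by as much as $\Lambda n$.

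By backward induction, each addition is then approved iff $\Phi_jf$ is winning for the true $j$, whatever happened earlier in stages 3 and 4. So the true matrix wins all of its contests, and is the only one to do so. The chair continues with the matrix $\Phi$ that won all of its contests. If there is none, she ends the stage.

\paragraph{Payments.}
Fix an integer matrix $\Psi$ and an integer $\mu\ge2$ such that $\Phi\Psi$ is $\mu$ times the identity. To \emph{pay} $\pi\in\mathbf Z^I$ is to add $n\Psi\pi$ to the account and end the stage. If $\Phi$ is the true matrix, as we now assume, this adds $\mu n\pi$ to the payoff vector. For large $n$, any difference in a voter's payment outweighs $u^S$.

Split the voters into classes $0,1,2$, none of them a majority. Let $\pi_\nu$ give each voter in class $t$ the amount $(t-\nu)\bmod3$. Then $\pi_\nu-\pi_{\nu+1}$ equals $1$ on two of the classes, so
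\begin{equation}\label{eq:cycle}
\med(\pi_\nu-\pi_{\nu+1})=1 .
\end{equation}

\paragraph{Finding the true description.}
By a sequence of signal votes, the committee nominates one of the descriptions $H_j$ with $\Phi_j=\Phi$. It then votes on whether to \emph{withdraw}, in which case voter $1$ is paid $20$ and everyone else $-5$. If it does not withdraw, then for each other $H_l$ with $\Phi_l=\Phi$ in turn, it votes on whether to \emph{challenge} on behalf of $H_l$. If it never challenges, then it is paid $\pi_{\nu_j}$.

A challenge is resolved as follows. Some voter $i$ has different gradings in $H_j$ and $H_l$. Let $x,y$ be their witnesses, named so that $x\succ_iy$ under $H_j$ and $y\succ_ix$ under $H_l$. Split the other voters into equal halves $V_1,V_2$ with $1\notin V_1$. The chair offers $x,y$, and pays according to this table:
\[
\begin{array}{c|ccc}
&\text{voter }i&V_1&V_2\\\hline
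x\text{ wins}&10&-10&-10\\
y\text{ wins}&10&-20&10
\end{array}
\]
The voters in $V_1$ want $x$ to win, and those in $V_2$ want $y$ to win. By \eqref{eq:pay}, voter $i$'s two payoffs differ only through the adjacent pair $x,y$. So the alternative that he prefers wins.

Four comparisons now determine what happens.
\begin{enumerate}[label=(\alph*)]
\item Every $\pi_\nu$ beats the first row of any table, through $V_1\cup V_2$.
\item The second row of any table beats every $\pi_\nu$, through $V_2\cup\{i\}$.
\item Withdrawal beats both rows of any table, through $V_1\cup\{1\}$.
\item Every $\pi_\nu$ beats withdrawal, through all voters but $1$.
\end{enumerate}
If the nominee is true, then every challenge leads to the first row of its table. By (a) and (d), the committee neither challenges nor withdraws, and is paid $\pi_{\nu_j}$.

If the nominee is false, then the challenge on behalf of the true description leads to the second row. By (b), declining to withdraw therefore ends in some challenge. By (c), the committee withdraws.

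By (d), the true nomination thus beats every false one. So the committee is paid $\pi_{\nu_j}$ for the true $j$.

\subsection{Conclusion}

Fix a $\delta$-diverse profile, with description $H$, and an equilibrium of $\sigma_s$. Consider any history at the end of stage 2 along which no round was fatal for $H$, so that $H=H_j$ for some $j$. However stage 3 goes, the audit yields the payoff vector
\[
u^A(Q)+\mu n\pi_{\nu_j}+\text{constant}+O(1).
\]
By \eqref{eq:cycle} and $\mu\ge2$, Lemma~\ref{lem:count} applies to the $j$th draft with $\Delta=n$, for large $n$. So that draft is adopted, and by \eqref{eq:close} the outcome is within $4\eps n^2$ of $Z^H_{s_j}$.

Now work backwards through stages 1 and 2, along histories with no round fatal for $H$. We claim that before each round, and before each vote outside a round, the outcome is within $4\eps n^2$ of $Z^H_{s'}$, where $s'$ is the current index of $H$. Votes outside rounds do not affect the index, and nor do votes in a round after its fatal sequence has been left. At such a vote both successors have outcomes close to the same ranking, so the history itself does too. The claim passes from the end of a round to its start by Lemma~\ref{lem:round}, since $8\eps<\eta/2$. At the initial history the index is $s$, which proves the proposition.\qed

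\section{Remaining proofs}\label{app:rest}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
By Lebesgue's density theorem, the set on which the density is positive fills more than a fraction $1-3^{-I}$ of some cube with sides parallel to the axes. Each of the $3^I$ equal subcubes then has positive probability, and hence so does every profile on three alternatives. By the law of large numbers for U-statistics, there is a $\delta>0$ such that with probability tending to one, the profile is $\delta$-diverse both on $\X$ and on the $K_n$ $\succ$-worst alternatives.

Use Theorem~\ref{thm:exact} with $\delta_n\to0$ so slowly that the corresponding $K_0$ is at most $\min\{K_n,n/K_n\}$ for large $n$. These strategies do not depend on the density, and $\delta_n\le\delta$ eventually.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Draw a set $B$ of $K'$ alternatives uniformly at random. Its expected number of cycles is at least $\delta K'(K'-1)(K'-2)$, and its expected number of pairs of lone dissent is at least $\delta K'(K'-1)$ for each voter. Replacing one member of $B$ changes these counts by at most $K'^2$ and $K'$. By the bounded-differences inequality for sampling without replacement, the profile is $(\delta/2)$-diverse on $B$ with probability at least $1-\eps$, for a large enough constant $K'$.

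Take $K_0$ from Theorem~\ref{thm:exact} for $\delta/2$, and assume $K'\ge K_0$. Apply that theorem to the ranking obtained from $\succ$ by moving $B$ to the bottom. Setting $K=K_0K'$ also covers the case $n<K_0K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:informed}]
The conclusion of Proposition~\ref{prop:main} holds for any single $\delta$-cyclic profile known to the chair. She uses a tour for that profile and one active triple of cells. She takes $Y$, $S$ and the blocks to be empty, carries out stage 2, and then imposes the initial draft of stage 3, followed by $D$. The conclusion follows from \eqref{eq:close} and Lemma~\ref{lem:round}, as before.

The proof of Theorem~\ref{thm:exact} therefore applies to a known profile that is $(\delta/2)$-cyclic on $\X$ and on $B$. By averaging, there is such a set $B$ of size $K_0$, if $K_0$ is large. Move it to the bottom of $\succ$, and take $K=K_0^2$ to cover the case $n<K_0^2$.
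\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
Payoffs are still additive across pairs, now with $w(x,y)=v(x)-v(y)\in[-1,1]^I$. Beyond this, the proof of Theorem~\ref{thm:informed} uses Kemeny payoffs only in step 1 of Lemma~\ref{lem:tour} and in the lever. We re-prove both. Divide $[0,1]^I$ into cubes of a small side $\zeta\le\delta/4$, and classify alternatives by cube instead of by the voters' gradings.

For step 1, note that $R$ disagrees with $W$ on at least $\delta n^2$ pairs belonging to $\delta$-strong cycles. Discard those that share a grade under $R$ or meet a small cell, as in Lemma~\ref{lem:cell}. We obtain sets $A,C$ of a common size $h$, linear in $n$, such that $R$ ranks $C$ above $A$ while a majority values each member of $A$ at least $\delta/2$ above each member of $C$. Exchanging the two sets moves the members of $A$ up by at least $h^2$ places in total, so gains each of these voters at least $\delta h^2/2$.

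For the lever, choose a $\delta$-strong cycle whose three cubes each contain linearly many alternatives. Its vectors $p,q,r$ sum to zero and have medians at least $\delta$. Let $\ell=\lceil4/\delta\rceil$. Use switches with a chain $b_1,\dots,b_{2\ell}$, with $a$ above $b_{\ell+1}$ and $b_\ell$ above $c$, and let `off' begin with the pair $a,b_\ell$. As before, $\alpha$ and $\beta$ end up minimal whenever $a$ is above $c$.

The following differences are correct up to errors that vanish with $\zeta$. In `on', $*$ beats $(0,0)$, the difference being $r-\ell(p+q)=(\ell+1)r$. In `off', $*$ loses to $(\ell,0)$, the difference being $r-\ell q$, and $(\ell,0)$ in turn loses to $(0,0)$. So turning a switch on adds $(\ell+1)r$. With $k=1$, successive positions of the lever then differ by $12(\ell+1)$ times one of $p,q,r$. This has median greater than $48$, so the conclusion of Lemma~\ref{lem:lever} holds for small $\zeta$.
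\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Ali, S. N., Bernheim, B. D., Bloedel, A. W., \& Console Battilana, S. (2023). Who controls the agenda controls the legislature. \emph{American Economic Review}, 113, 3090--3128.
\item Banks, J. S. (1985). Sophisticated voting outcomes and agenda control. \emph{Social Choice and Welfare}, 1, 295--306.
\item Barber\`a, S., \& Gerber, A. (2017). Sequential voting and agenda manipulation. \emph{Theoretical Economics}, 12, 211--247.
\item Beno\^it, J.-P., \& Krishna, V. (1985). Finitely repeated games. \emph{Econometrica}, 53, 905--922.
\item Bernheim, B. D., Rangel, A., \& Rayo, L. (2006). The power of the last word in legislative policy making. \emph{Econometrica}, 74, 1161--1190.
\item Bossert, W., \& Storcken, T. (1992). Strategy-proofness of social welfare functions: The use of the Kemeny distance between preference orderings. \emph{Social Choice and Welfare}, 9, 345--360.
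\item Curello, G., \& Sinander, L. (2023). Agenda-manipulation in ranking. \emph{Review of Economic Studies}, 90, 1865--1892.
\item Dahm, M., \& Glazer, A. (2015). A carrot and stick approach to agenda-setting. \emph{Journal of Economic Behavior \& Organization}, 116, 465--480.
\item Farquharson, R. (1969). \emph{Theory of voting}. Yale University Press.
\item Horan, S. (2012). Implementation by agenda voting. \emph{Fourth International Workshop on Computational Social Choice}.
\item Iglesias, J., Ince, N., \& Loh, P.-S. (2014). Computing with voting trees. \emph{SIAM Journal on Discrete Mathematics}, 28, 673--684.
\item Kleiner, A., \& Moldovanu, B. (2017). Content-based agendas and qualified majorities in sequential voting. \emph{American Economic Review}, 107, 1477--1506.
\item Kraiczy, S., Cseh, \'A., \& Manlove, D. (2021). On weakly and strongly popular rankings. arXiv:2102.01361.
\item Kramer, G. H. (1972). Sophisticated voting over multidimensional choice spaces. \emph{Journal of Mathematical Sociology}, 2, 165--180.
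\item Lederer, P. (2026). The impossibility of strategyproof rank aggregation. arXiv:2602.06582.
\item McKelvey, R. D. (1976). Intransitivities in multidimensional voting models and some implications for agenda control. \emph{Journal of Economic Theory}, 12, 472--482.
\item McKelvey, R. D., \& Niemi, R. G. (1978). A multistage game representation of sophisticated voting for binary procedures. \emph{Journal of Economic Theory}, 18, 1--22.
\item Miller, N. R. (1977). Graph-theoretical approaches to the theory of voting. \emph{American Journal of Political Science}, 21, 769--803.
\item Moore, J., \& Repullo, R. (1988). Subgame perfect implementation. \emph{Econometrica}, 56, 1191--1220.
\item Ordeshook, P. C., \& Palfrey, T. R. (1988). Agendas, strategic voting, and signaling with incomplete information. \emph{American Journal of Political Science}, 32, 441--466.
\item Pelc, A. (2002). Searching games with errors---fifty years of coping with liars. \emph{Theoretical Computer Science}, 270, 71--109.
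\item Shepsle, K. A., \& Weingast, B. R. (1984). Uncovered sets and sophisticated voting outcomes with implications for agenda institutions. \emph{American Journal of Political Science}, 28, 49--74.
\item Srivastava, S., \& Trick, M. A. (1996). Sophisticated voting rules: The case of two tournaments. \emph{Social Choice and Welfare}, 13, 275--289.
\item Xia, L., Conitzer, V., \& Lang, J. (2011). Strategic sequential voting in multi-issue domains and multiple-election paradoxes. \emph{Proceedings of the 12th ACM Conference on Electronic Commerce}, 179--188.
\end{list}

\end{document}
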